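# A short proof of the scaling limits of recurrent excited random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolgopyat and Kosygina found the scaling limits of recurrent excited random walks on $\mathbb Z$ with boundedly many positive or negative cookies per site. Their proofs rest on sharp tail asymptotics for a branching process with migration. We prove both of their theorems without tail estimates or diffusion approximations, using one-step moments of that process. The argument also gives the non-boundary theorem in almost every environment, and shows that the unspecified constant in the boundary theorem always equals $1/2$.

## 1. Introduction

Fix an integer $M\ge1$. An environment consists of numbers $\omega_x(i)\in[0,1]$, for $x\in\mathbb Z$ and $i\ge1$, with $\omega_x(i)=1/2$ for $i>M$. As in [DK], we assume:

* **(A1)** the sequences $\omega_x(\cdot)$, $x\in\mathbb Z$, are i.i.d.;
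* **(A2)** $E\prod_{i\le M}\omega_0(i)>0$ and $E\prod_{i\le M}(1-\omega_0(i))>0$.

The walk $X$ starts at $0$. On its $i$-th visit to $x$ it steps right with probability $\omega_x(i)$, and left otherwise. Write $P_\omega$ for its law given $\omega$, and $P$ for the averaged law. Put
$$d_x(i)=2\omega_x(i)-1,\qquad \delta=E\sum_{i\le M}d_0(i),$$
$$S_k=\max_{j\le k}X_j,\qquad I_k=\min_{j\le k}X_j,\qquad R_k=S_k-I_k .$$
Let $W$ be a standard Brownian motion. A star denotes the running maximum, and $\Rightarrow$ denotes weak convergence in the Skorokhod $J_1$ topology on $[0,\infty)$.

**Theorem 1.** *Let $|\delta|<1$. Under $P_\omega$ for almost every $\omega$, and hence under $P$, we have $X_{\lfloor n\cdot\rfloor}/\sqrt n\Rightarrow Z$, where $Z$ is the $(\delta,-\delta)$-perturbed Brownian motion:*
$$Z(t)=W(t)+\delta\sup_{s\le t}Z(s)-\delta\inf_{s\le t}Z(s).\tag{1}$$

**Theorem 2.** *Let $\delta=1$. Under $P$,*
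$$\left(\frac{X_{\lfloor n\cdot\rfloor}}{\frac12\sqrt n\log n},\ \frac{S_{\lfloor n\cdot\rfloor}-X_{\lfloor n\cdot\rfloor}}{\sqrt n}\right)\Rightarrow(W^*,\ W^*-W).$$

The case $\delta=-1$ follows by reflection.

### Previous work

Kosygina and Zerner [KZ] proved that the walk is recurrent exactly when $|\delta|\le1$. For nonnegative cookies, the recurrence criterion is due to Zerner [Z], and the quenched limit (1) to Dolgopyat [Do]. For cookies of both signs, Dolgopyat and Kosygina [DK] proved Theorem 1 under $P$. They also proved convergence of the first coordinate in Theorem 2, with an unspecified constant in place of $1/2$.

Both proofs in [DK] use the theorems of Kosygina and Mountford [KM] on the tails of the lifetime and total progeny of a branching process. Those theorems in turn rest on a diffusion approximation. The extensions to periodic and Markovian cookie stacks [KP, KMP] use tail estimates of the same kind and Ray–Knight theorems. The recent general limit theorem of [KMMP] takes an augmented joint Ray–Knight theorem as its input.

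### What is new

The main contribution is a simpler proof, which uses none of the results just listed.

* **Uneaten cookies.** We need only that they have density zero. One convexity inequality and the law of large numbers give this, and also give recurrence. This replaces [KM] and the stretched-exponential bounds of [DK].
* **Tightness.** One pathwise inequality, (10), replaces the crossing-time estimates and the dyadic argument of [DK].
* **The boundary case.** The test function $v\log v$ shows that the uneaten drift in $[0,n)$, when the walk first reaches $n$, is asymptotic to $n/\log n$. This replaces the tail asymptotics and both stable limit theorems used in [DK].

To my knowledge, three parts of the statements are also new: the quenched convergence for cookies of both signs, the value $1/2$, and the second coordinate in Theorem 2.

Several ideas are borrowed. The martingale decomposition comes from [Z, Do, DK], and the chain of left steps from [BS, KZ]. Test functions for such chains go back to Lamperti [L] and were applied to cookie walks in [KOS]. For walks satisfying an exact discrete form of (1), limit theorems are derived from that equation in [Da, HLS].

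### Tools

Besides elementary probability and weak convergence, we use three standard results.

* **(F1)** Let $B$ be a martingale with $B_0=0$ and uniformly bounded increments. If its predictable quadratic variation satisfies $\langle B\rangle_k/k\to1$ in probability, then $B_{\lfloor n\cdot\rfloor}/\sqrt n\Rightarrow W$ [B, Theorem 18.2].
* **(F2)** For $|\delta|<1$, equation (1) has a pathwise unique continuous solution, which is adapted to the filtration of $W$ [CD, PW]. This is what defines $Z$.
* **(F3)** For an irreducible Markov chain $V$ on $\{0,1,\dots\}$ started at $0$, and any state $v$, the ratio $\sum_{k<n}P(V_k=v)\big/\sum_{k<n}P(V_k=0)$ has a finite limit. This is Doeblin's ratio limit theorem [C, §I.9]. It is used only for Theorem 2.

The letter $K$ denotes constants depending only on $M$ and the law of $\omega$. We use two observations repeatedly. First, $-X$ is a walk of the same kind, with parameter $-\delta$. Second, $M$ may be replaced by any larger integer without affecting the walk or the hypotheses.

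## 2. The chain of left steps

Given $\omega$, take independent signs $\xi_x(i)=\pm1$ with means $d_x(i)$. Let the walk make the step $\xi_x(i)$ on its $i$-th visit to $x$. Under $P$, the *stacks* $(\omega_x,\xi_x)$ are i.i.d.

Let $L_x(k)=\#\{j<k:X_j=x\}$, and let $T_b$ be the hitting time of $b$. For $v\ge0$, let $\tau_x(v)$ be the position of the $(v+1)$-st plus sign in $\xi_x$. The number of minus signs before it is $F_x(v)=\tau_x(v)-v-1$. We omit $x$ for a generic stack.

Suppose $b\ge1$ and $T_b<\infty$. Let $D_x$ count the steps from $x$ to $x-1$ before $T_b$. For $0\le x<b$, the walk leaves $x$ to the right exactly $D_{x+1}+1$ times before $T_b$, and its last departure from $x$ is to the right. Hence
$$D_b=0,\qquad D_x=F_x(D_{x+1}),\qquad L_x(T_b)=\tau_x(D_{x+1})\qquad(0\le x<b).\tag{2}$$
The recursion defines $D_b,\dots,D_0$ even if $T_b=\infty$. These variables have the law of $V_0,\dots,V_b$, where $V$ is the Markov chain that starts at $0$ and moves from $v$ to a fresh copy of $F(v)$.

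Let $r$ be the number of plus signs among the first $M$ signs, so that $E(2r-M)=\delta$. All later signs are fair. Thus, for $v\ge M$,
$$F(v)-v=1-(2r-M)+\sum_{i=1}^{v+1-r}(\gamma_i-1),$$
where the $\gamma_i$ are i.i.d. geometric variables with mean $1$ and variance $2$, independent of $r$. So for $v\ge M$,
$$E[F(v)-v]=1-\delta,\quad E(F(v)-v)^2=2v+O(1),\quad E(F(v)-v)^4=O(v^2).\tag{3}$$
For $v<M$ these moments are finite, since $0\le F(v)\le F(M)$. It follows that $EF(v)\le v+K$ and $EF(v)^2\le v^2+K(1+v)$ for all $v$. Therefore
$$EV_n\le Kn,\qquad EV_n^2\le Kn^2.\tag{4}$$

**Lemma 3.** *Let $\delta\le1$ and $G_n=\sum_{k<n}P(V_k\le M)$. Then $G_n\le K\,EV_n$ and $G_n=o(n)$.*

*Proof.* Put $H_k=\max(V_k,M)$ and $\Delta_k=H_{k+1}-H_k$. By (A2), $c:=E(F(0)-M)^+>0$. We have
$$E[\Delta_k\mid V_k]\ge c\,\mathbf 1_{\{V_k\le M\}},\qquad E[\Delta_k^2\mid V_k]\le KH_k.\tag{5}$$
Indeed, if $V_k>M$, then $\Delta_k\ge V_{k+1}-V_k$, which has conditional mean $1-\delta\ge0$. If $V_k=v\le M$, then $\Delta_k$ is distributed as $(F(v)-M)^+$, which is at least $(F(0)-M)^+$. The second bound follows from (3) and $|\Delta_k|\le|V_{k+1}-V_k|$.

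Summing the first bound gives $cG_n\le EH_n-M\le EV_n$.

Now fix $0<\varepsilon<1$. By convexity, $s^{-\varepsilon}\ge1-\varepsilon(s-1)$ for $s>0$. Multiplying by $s$ gives
$$s^{1-\varepsilon}\ge1+(1-\varepsilon)(s-1)-\varepsilon(s-1)^2.$$
Take $s=H_{k+1}/H_k$, multiply by $H_k^{1-\varepsilon}$, and use (5):
$$E\big[H_{k+1}^{1-\varepsilon}-H_k^{1-\varepsilon}\big]\ge(1-\varepsilon)\frac cM\,P(V_k\le M)-K\varepsilon .$$
Sum over $k<n$. By (4), $EH_n^{1-\varepsilon}\le(EH_n)^{1-\varepsilon}=o(n)$. Hence $\limsup G_n/n\le KM\varepsilon/((1-\varepsilon)c)$. Let $\varepsilon\downarrow0$. ∎

**Corollary 4.** *If $|\delta|\le1$, then almost surely every site is visited infinitely often.*

*Proof.* By (2) and Lemma 3,
$$P(\sup X=\infty,\ 0\text{ is visited at most }M\text{ times})\le\inf_bP(V_b\le M)=0.$$
Since $M$ may be increased, $0$ is a.s. visited infinitely often on $\{\sup X=\infty\}$. By reflection, the same holds on $\{\inf X=-\infty\}$. A bounded path also visits some site infinitely often. Finally, every stack contains infinitely many signs of each kind, so if one site is visited infinitely often, then so are its neighbours. ∎

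From now on $|\delta|\le1$. Almost surely, all $T_b$ are finite and $S_k,|I_k|\to\infty$.

## 3. Almost all cookies are eaten

Call the pairs $(x,i)$ with $i\le M$ *cookies*. The cookie $(x,i)$ carries drift $d_x(i)\in[-1,1]$, and it has been *eaten* by time $k$ if $i\le L_x(k)$. Let $C_k^+$ and $C_k^-$ be the total drift eaten by time $k$ at sites $x\ge0$ and $x<0$, respectively. Define $B$ by
$$X_k=B_k+C_k^++C_k^-.\tag{6}$$
Under each $P_\omega$, $B$ is a martingale in the filtration of $X$, with increments bounded by $2$. A step with drift $d$ has variance $1-d^2$, so
$$0\le k-\langle B\rangle_k\le M(R_k+1).\tag{7}$$

Fix an integer $h\ge1$ and cut $[0,\infty)$ into *blocks* $[jh,(j+1)h)$, $j\ge0$. Inspect block $j$ at time $T_{(j+1)h}$. Let $N_j$ be the number of its uneaten cookies at that time, and let $Y_j$ be the total drift of its eaten cookies.

By (2), the pair $(N_j,Y_j)$ is a function of the stacks in block $j$, and the function does not depend on $j$. So these pairs are i.i.d. Also by (2),
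$$U_h:=EN_0=\sum_{k<h}Eu(V_k),\qquad\text{where }u(v)=E(M-\tau(v))^+.\tag{8}$$
Since $\tau(v)>v$, we have $u(v)=0$ for $v\ge M$. Thus $U_h\le MG_h=o(h)$.

**Lemma 5.** *Almost surely,*
$$C_k^+=\delta S_k+o(S_k),\qquad C_k^-=\delta|I_k|+o(|I_k|).\tag{9}$$
*Moreover, $B_{\lfloor n\cdot\rfloor}/\sqrt n\Rightarrow W$ under $P_\omega$ for almost every $\omega$, and hence under $P$.*

*Proof.* Let $A_k$ be the number of uneaten cookies in $[0,S_k]$ at time $k$. With $j=\lfloor S_k/h\rfloor$ we have $T_{jh}\le k$, so
$$A_k\le N_0+\dots+N_{j-1}+Mh.$$
The strong law gives $\limsup A_k/S_k\le U_h/h$ for every $h$. Hence $A_k=o(S_k)$ a.s.

The total drift initially stored in $[0,S_k]$ is $\delta S_k+o(S_k)$, again by the strong law. It differs from $C_k^+$ by at most $A_k$. This proves the first half of (9). The second follows by reflection, since site $0$ contributes at most $M$.

Each step eats at most one cookie, so $k\ge MS_k-A_k$. Thus $\limsup S_k/k\le1/M$. As $M$ may be increased, $S_k=o(k)$ a.s., and likewise $|I_k|=o(k)$. Now apply (7) and (F1). ∎

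## 4. Proof of Theorem 1

By Fubini's theorem, (9) holds $P_\omega$-a.s. for almost every $\omega$. Fix such an $\omega$ for which the convergence in Lemma 5 also holds, and work under $P_\omega$. Put
$$e_k=\max_{j\le k}|X_j-B_j-\delta R_j|.$$
Since $R_k$ increases to infinity, (6) and (9) give $e_k=o(R_k)$ a.s.

Write $\operatorname{osc}_{[a,b]}$ for the maximum minus the minimum over the time interval $[a,b]$. The range cannot grow by more than the oscillation of the walk:
$$R_b-R_a\le\Big(\max_{[a,b]}X-X_a\Big)+\Big(X_a-\min_{[a,b]}X\Big)=\operatorname{osc}_{[a,b]}X.$$
On the other hand, $\operatorname{osc}_{[a,b]}X\le\operatorname{osc}_{[a,b]}B+|\delta|(R_b-R_a)+2e_b$. Together these give
$$(1-|\delta|)\operatorname{osc}_{[a,b]}X\le\operatorname{osc}_{[a,b]}B+2e_b.\tag{10}$$

First take $[a,b]=[0,n]$. Then (10) reads $(1-|\delta|-o(1))R_n\le\operatorname{osc}_{[0,n]}B$. So $R_n/\sqrt n$ is tight, and therefore $e_n/\sqrt n\to0$ in probability.

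Set $X^n=X_{\lfloor n\cdot\rfloor}/\sqrt n$ and $B^n=B_{\lfloor n\cdot\rfloor}/\sqrt n$. On any bounded time interval, (10) now bounds the modulus of continuity of $X^n$ by $(1-|\delta|)^{-1}$ times that of $B^n$, plus a term tending to $0$ in probability. Since $B^n\Rightarrow W$, the pairs $(X^n,B^n)$ are tight and their limit points are continuous. Every limit point $(Z,W)$ satisfies (1), because $e_n/\sqrt n\to0$.

Finally, $B^n$ is a martingale in the filtration of $(X^n,B^n)$, and $E_\omega B^n(t)^2\le t$. By uniform integrability, $W$ is a martingale in the filtration of $(Z,W)$. By Lévy's characterization it is a Brownian motion in that filtration. So (F2) identifies the law of $Z$. This proves convergence under $P_\omega$, and averaging over $\omega$ gives convergence under $P$. ∎

## 5. Proof of Theorem 2

Now $\delta=1$, and we work under $P$. We write $o_P(a_n)$ for a quantity that tends to $0$ in probability after division by $a_n$, and $O_P(a_n)$ for one that is tight after this division.

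When the walk is at its maximum, the leading term of $C_k^+$ cancels $X_k$ in (6). We therefore need the next term.

**Lemma 6.** *We have $EV_n\sim n/\log n$. Also, $U_n=(\kappa+o(1))\,n/\log n$ for some $\kappa\in[0,\infty)$.*

*Proof.* Let $\varphi(s)=s\log s$, with $\varphi(0)=0$, and put $g(v)=E\varphi(F(v))-\varphi(v)$. Uniformly in $s\ge0$,
$$\varphi(s)=(s-1)+\tfrac12(s-1)^2+O(|s-1|^3).$$
For $v\ge M$ we have $EF(v)=v$, so (3) gives
$$g(v)=v\,E\varphi\big(F(v)/v\big)=1+O(v^{-1/2}).$$
Thus $g$ is bounded and tends to $1$. By Lemma 3 with $M$ arbitrarily large, the expected fraction of time that $V$ spends in any finite set tends to $0$. Hence
$$E\varphi(V_n)=\sum_{k<n}Eg(V_k)\sim n.$$
In terms of $\eta_n=V_n/n$, this says
$$E\varphi(\eta_n)+(\log n)\,E\eta_n\to1.\tag{11}$$
As $\varphi$ is bounded below, (11) forces $E\eta_n\to0$. So $\varphi(\eta_n)\to0$ in probability. By (4), $\eta_n$ is bounded in $L^2$, so $\varphi(\eta_n)$ is uniformly integrable and $E\varphi(\eta_n)\to0$. Now (11) gives $EV_n\sim n/\log n$.

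Next, $EV_n=\sum_{k<n}Ef(V_k)$, where $f(v)=EF(v)-v$ vanishes for $v\ge M$. So does the function $u$ in (8). The chain $V$ is irreducible: by (A2), it can jump from any state to any $v\ge M$, and from any $v\ge M$ to any state. By (F3), both $EV_n/G_n$ and $U_n/G_n$ have finite limits. The first limit is positive by Lemma 3. Hence $U_n/EV_n$ has a finite limit $\kappa$. ∎

**Lemma 7.** *As $n\to\infty$,*
$$\max_{k\le T_n}\Big|C_k^+-S_k+\frac{S_k}{\log n}\Big|=o_P\Big(\frac n{\log n}\Big).$$

*Proof.* Use the blocks of Section 3 with $h=\lfloor n/\log^3n\rfloor$, and put $q=\lceil n/h\rceil$. Then $qh\sim n$ and $\log h\sim\log n$.

Let $Q$ count the cookies in the first $q$ blocks that are uneaten when their block is inspected, but eaten by time $T_{qh}$. For $k\le T_n$ and $j=\lfloor S_k/h\rfloor\le q$,
$$|C_k^+-(Y_0+\dots+Y_{j-1})|\le Q+Mh.$$
By Lemma 6, $EQ=qU_h-U_{qh}=o(n/\log n)$. So the right side is $o_P(n/\log n)$.

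The $Y_i$ are i.i.d. and bounded by $Mh$ in absolute value. By Kolmogorov's inequality,
$$\max_{j\le q}|Y_0+\dots+Y_{j-1}-jEY_0|=O_P(h\sqrt q)=O_P(n/\log^{3/2}n).$$

It remains to compute $EY_0$. Given $\omega$, the event $\{\tau(v)\ge i\}$ is independent of $\xi(i)$. Since $E\tau(v)<\infty$, it follows that
$$E\sum_{i\le\tau(v)}d(i)=E\sum_{i\le\tau(v)}\xi(i)=v+1-EF(v).$$
Apply this in (2) with $b=h$, noting that $D_{x+1}$ is independent of the stack at $x$:
$$EY_0=\sum_{x=0}^{h-1}(ED_{x+1}+1-ED_x)=h-EV_h=h\Big(1-\frac{1+o(1)}{\log n}\Big).$$
Since $|jh-S_k|\le h$ and $S_k\le n$, we get $jEY_0=S_k-S_k/\log n+o(n/\log n)$, uniformly in $k\le T_n$. ∎

*Proof of Theorem 2.* The argument is an approximate form of Skorokhod's reflection lemma. Fix $t,a>0$ and put
$$\lambda=\frac2{\log n},\qquad m=\lfloor a\sqrt n\log n\rfloor,\qquad \nu=\min(\lfloor tn\rfloor,T_m).$$
Then $m/\log m\sim\lambda m\sim2a\sqrt n$. By (6) and Lemma 7, applied with $m$ in place of $n$,
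$$B_k+(S_k-X_k)+C_k^-=\lambda S_k+o_P(\sqrt n).\tag{12}$$
Here and in Steps 1–3, all error terms are uniform in $k\le\nu$.

*Step 1: a lower bound on $\lambda S_k$.* By (9), $C_k^-\to+\infty$, so $\inf_kC_k^->-\infty$ a.s. Also $S_k-X_k\ge0$, and $S$ is nondecreasing. Thus (12) gives
$$B_k^*\le\lambda S_k+o_P(\sqrt n).\tag{13}$$

*Step 2: the negative half-line is negligible.* Let $\rho\le\nu$ be the first time at which $X$ equals $I_\nu$. At $k=\rho$, (12) and the lower bound on $C^-$ give
$$(1-\lambda)S_\rho+|I_\nu|\le|B_\rho|+o_P(\sqrt n).\tag{14}$$
Hence $S_\rho=O_P(\sqrt n)$ by Lemma 5. Since $\lambda\to0$, (13) then gives $B^*_\rho=o_P(\sqrt n)$.

For every $\varepsilon>0$, however, $B^*_{\lfloor\varepsilon n\rfloor}/\sqrt n$ converges in law to $W^*(\varepsilon)$, which is a.s. positive. Therefore $P(\rho>\varepsilon n)\to0$. So $\rho=o_P(n)$, and Lemma 5 gives $B_\rho=o_P(\sqrt n)$. Returning to (14), we obtain
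$$|C_k^-|\le M|I_\nu|=o_P(\sqrt n).$$

*Step 3: the matching upper bound.* We may now drop $C_k^-$ from (12). Evaluate (12) at the time $T_{S_k}\le k$, when the walk is at its maximum. This gives $\lambda S_k\le B_k^*+o_P(\sqrt n)$. Together with (13) and (12), it yields
$$\lambda S_k=B_k^*+o_P(\sqrt n),\qquad S_k-X_k=B_k^*-B_k+o_P(\sqrt n).\tag{15}$$

*Step 4: removing the cutoff.* On $\{T_m\le tn\}$, take $k=T_m$ in (15). Since $\lambda m\sim2a\sqrt n$,
$$\limsup_{n\to\infty}P(T_m\le tn)\le P(W^*(t)\ge2a).$$
The right side tends to $0$ as $a\to\infty$. So (15) holds uniformly in $k\le tn$.

In particular, $\max_{k\le tn}(S_k-X_k)=O_P(\sqrt n)$, and therefore $\lambda X_k=B_k^*+o_P(\sqrt n)$ uniformly in $k\le tn$. The theorem follows from Lemma 5 and the continuous mapping theorem. ∎
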